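# The Ziegler spectrum without countability: width, Cantor–Bendixson rank and sobriety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three basic theorems on the Ziegler spectrum are known for countable rings. Undefined width yields a superdecomposable pure-injective module; Cantor–Bendixson rank equals Krull–Gabriel dimension; and the spectrum is sober. We prove the first two for every countably generated algebra over a commutative noetherian ring, in particular for all artin algebras. We show that the third is false in general: it fails for the 3-Kronecker algebra over every uncountable field.

## 1. Introduction

Let $\mathrm{Zg}_R$ be the Ziegler spectrum of a ring $R$, the space of indecomposable pure-injective right $R$-modules. A nonzero module is *superdecomposable* if it has no indecomposable direct summand. For **countable** $R$ the following hold.

- **(W)** If the lattice of pp formulas has undefined width, then there is a superdecomposable pure-injective module [Zi, 7.1]. The converse holds over every ring.
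- **(CB)** The Cantor–Bendixson rank of $\mathrm{Zg}_R$ equals the m-dimension of that lattice, that is, the Krull–Gabriel dimension $\mathrm{KG}(R)$ [Zi, 8.6].
- **(S)** $\mathrm{Zg}_R$ is *sober*: every irreducible closed set is the closure of a point [He1].

Whether countability can be dropped has been open in all three cases, even for finite-dimensional algebras over $\mathbb C$. See [HP, §2] for (W), [PPT, §1] and [HPS, §2] for (CB), and [Pr2, §2] for (S).

### Previous results

Over uncountable rings, (CB) is known when there are no superdecomposable pure-injectives [Zi, 8.6]. There are also results on Ziegler's two problems for special rings, such as von Neumann regular rings [Tr] and valuation domains [Pu1].

Puninski [Pu2] gave a sufficient condition for the existence of superdecomposable pure-injectives that does not depend on cardinality. It requires two dense chains freely generating a distributive lattice. Sardar's recent preprint [Sa] applies it to non-domestic string and special biserial algebras over any algebraically closed field. The existence theorems for tubular algebras [HP] and strongly simply connected algebras [KP] assume a countable field.

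Sobriety is known for serial rings and Prüfer rings [GP].

### New results

Call a definable subcategory of $\operatorname{Mod}R$ *countably axiomatized* if it is defined by closing countably many pp-pairs. The main example is $\operatorname{Mod}R$ itself.

In Theorems A and B, **$R$ is a countably generated algebra over a commutative noetherian ring $Z$ of any cardinality**, and $\mathcal D$ is a countably axiomatized definable subcategory. This covers artin algebras, orders, commutative noetherian rings, and algebras of countable dimension over a field.

**Theorem A.** *$\mathcal D$ contains a superdecomposable pure-injective module if and only if its lattice of pp formulas has undefined width.*

**Theorem B.** *Let $\mathcal X=\mathcal D\cap\mathrm{Zg}_R$. For every pp-pair $\varphi/\psi$, the Cantor–Bendixson rank of $(\varphi/\psi)\cap\mathcal X$ equals the m-dimension of the interval $[\psi,\varphi]$ relative to $\mathcal D$. In particular,*
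$$\mathrm{CB}(\mathrm{Zg}_R)=\mathrm{KG}(R),$$
*and one side is undefined exactly when the other is.*

**Theorem C.** *Let $\Lambda$ be the path algebra of the 3-Kronecker quiver over an uncountable field. Then $\mathrm{Zg}_\Lambda$ is not sober.*

Thus all three questions are settled for finite-dimensional algebras, and (S) is settled for rings in general. We do not settle (W) and (CB) for arbitrary rings, or for definable subcategories that are not countably axiomatized. All proofs are in ZFC.

### Method

The starting point is Pastuszak's covering theory of functor categories [Pa, §§3–4]. For a Galois $G$-covering he considers restriction $\Psi$ of functors along the push-down, together with its left and right adjoints $\Phi$ and $\Theta$. He shows that $\Phi$ is exact and faithful on finitely presented functors and that $\Psi\Phi F\cong\bigoplus_{g\in G} gF$. This works even when the push-down is not dense.

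We treat scalar extension from a countable subring $R_0\subseteq R$ as such a covering. The formula becomes $\Psi\Phi F\cong F\otimes Z$. We use $\Phi$ to move hypotheses down to $R_0$, and $\Theta$ to move injective functors up to $R$. Theorem B also needs a new construction over the countable ring (Lemma 6.2).

Theorem C is proved independently. It uses the orbits of a group acting on an Aronszajn tree.

## 2. Standard facts

Let $\mathcal G(R)$ be the category of additive functors from finitely presented left $R$-modules to abelian groups. It is a locally coherent Grothendieck category. Let $\mathcal C(R)$ be its abelian subcategory of finitely presented objects. We use the following facts from [He2, Kr, Pr1].

**(F1)** The functor $N\mapsto N\otimes_R-$ identifies pure-injective right modules with injective objects of $\mathcal G(R)$. The sets $(F)=\{E:\operatorname{Hom}(F,E)\ne0\}$, for $F\in\mathcal C(R)$, form a basis of $\mathrm{Zg}_R$. A nonzero injective is superdecomposable if and only if it has no uniform subobject.

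**(F2)** Serre subcategories $\mathcal S\subseteq\mathcal C(R)$ correspond bijectively to closed sets $\mathcal V(\mathcal S)=\{E:\operatorname{Hom}(\mathcal S,E)=0\}$, and to definable subcategories $\{N:\operatorname{Hom}(\mathcal S,N\otimes-)=0\}$.

The localization $\mathcal G(R)/\vec{\mathcal S}$ is locally coherent, with finitely presented objects $\mathcal C(R)/\mathcal S$. Its injectives are the injectives $E$ of $\mathcal G(R)$ with $\operatorname{Hom}(\mathcal S,E)=0$. For these, localization does not change $\operatorname{Hom}(-,E)$.

**(F3)** The objects of $\mathcal C(R)$ are the pp-pairs for left modules. Their subobjects, in $\mathcal C(R)$ or in a Serre quotient, are given by intermediate pp formulas. Moreover, $\operatorname{Hom}(F,N\otimes-)$ is the value on $N$ of the pp-pair dual to $F$.

Hence a definable subcategory is countably axiomatized if and only if its Serre subcategory $\mathcal S$ is countably generated. Its intervals of pp formulas are anti-isomorphic to subobject lattices in $\mathcal C(R)/\mathcal S$.

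**Width.** A lattice is *wide* if it has more than one element and every nontrivial interval contains two incomparable elements. A modular lattice has undefined width when transfinitely collapsing the intervals that are chains never makes it trivial. Equivalently, it has a wide quotient lattice. We use Ziegler's theorem in its relative form, as stated in [HP, §2].

**(F4)** [Zi, 7.1] If a definable subcategory contains a superdecomposable pure-injective, then its lattice of pp formulas has undefined width. The converse holds over a countable ring.

**Dimension.** Put $\mathcal S^0=\mathcal S$. Let $\mathcal S^{\alpha+1}$ consist of the objects of finite length modulo $\mathcal S^\alpha$, and take unions at limit ordinals. The m-dimension of $F\notin\mathcal S$ relative to $\mathcal S$ is the least $\alpha$ with $F\in\mathcal S^{\alpha+1}$. For $\mathcal S=0$ and $F$ the forgetful functor, this is $\mathrm{KG}(R)$. (Some authors shift the infinite values by one.)

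Write $\mathcal X^{(\alpha)}$ for the Cantor–Bendixson derivatives of a space $\mathcal X$. The rank of a nonempty open set $O$ is the least $\alpha$ with $O\cap\mathcal X^{(\alpha+1)}=\emptyset$.

## 3. Countable forms and field extensions

In Sections 3–6, $R$ and $Z$ are as in Theorems A and B. Submodules of countably generated $Z$-modules are countably generated, so we may fix a countable presentation
$$R=Z\langle x_1,x_2,\dots\rangle/(f_1,f_2,\dots).$$
Let $Z_0\prec Z$ be a countable elementary subring containing the coefficients of the $f_j$. We call
$$R_0=Z_0\langle x_1,x_2,\dots\rangle/(f_1,f_2,\dots)$$
a *countable form* of $R$. Then $R=R_0\otimes_{Z_0}Z$.

**Lemma 3.1.** *The ring $Z_0$ is noetherian and $Z$ is faithfully flat over it, so $R_0\subseteq R$. If $P$ is a prime of $Z_0$, then $PZ$ is prime and $\operatorname{Frac}(Z_0/P)\prec\operatorname{Frac}(Z/PZ)$.*

*Proof.* Membership in an ideal with a given finite list of generators is first-order. So $IZ\cap Z_0=I$ for finitely generated ideals $I\subseteq Z_0$. These ideals therefore satisfy the ascending chain condition, and $Z_0$ is noetherian.

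For $a_1,\dots,a_n\in Z_0$, the solutions of $\sum a_iz_i=0$ in $Z^n$ are generated by some finite number of vectors. By elementarity, such generators can be chosen in $Z_0^n$. This is the equational criterion for flatness. Faithfulness follows from $IZ\cap Z_0=I$.

Finally, one formula defines $P$ in $Z_0$ and $PZ$ in $Z$. So primality transfers, and the two fraction fields are interpreted by the same formulas. ∎

**Lemma 3.2.** *Assign to each finite tuple of pp formulas over $R$ finitely many pp formulas, called its witnesses. Then every countable subset of $R$ lies in a countable form $R_0$ such that tuples over $R_0$ have their witnesses over $R_0$.*

*Proof.* By Löwenheim–Skolem, every countable subset of $R$ lies in a countable form. There are only countably many tuples over that form, so their witnesses lie in a larger one. Repeat $\omega$ times and take the union of the elementary chain. ∎

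Reading a pp-pair over $R_0$ as a pp-pair over $R$ defines an exact functor
$$\Phi:\mathcal C(R_0)\to\mathcal C(R).$$
Let $\mathcal T\subseteq\mathcal C(R)$ be a Serre subcategory. By definition, an implication between pp formulas over $R_0$ holds modulo $\Phi^{-1}\mathcal T$ if and only if it holds modulo $\mathcal T$.

The next lemma controls subfunctors under field extension. Part (a) adapts the minimal-length argument familiar from polynomial rings (compare [Sh]). Part (b) is the usual growth argument for the Ore condition.

**Lemma 3.3.** *Let $k\prec K$ be fields, $\mathcal A$ a small $k$-linear category, and $X:\mathcal A\to\operatorname{Mod}k$ a $k$-linear functor. Put $X_K=X\otimes_kK$. Here subfunctors of $X$ are $k$-linear and subfunctors of $X_K$ are $K$-linear.*

*(a) Every nonzero subfunctor $U\subseteq X_K$ contains a copy of $Y_K$ for some nonzero $Y\subseteq X$.*

*(b) If $X$ is uniform, so is $X_K$.*

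*Proof.* (a) Among all objects $M$ and all nonzero $u\in U(M)$, choose
$$u=\sum_{i=1}^n x_i\otimes\lambda_i$$
with $n$ minimal. The $x_i$ are linearly independent over $k$, and so are the $\lambda_i$. Let $V$ be the span of the $x_i$.

For a morphism $f$ starting at $M$, the tensor $fu$ lies in $U$ and has rank $\dim fV$. By minimality, $f$ is zero or injective on $V$. Thus all nonzero $v\in V$ have the same annihilator $I\subseteq\mathcal A(M,-)$.

Put $Y=\mathcal A(M,-)/I$. Each $v\in V$ defines a map $\iota_v:Y\to X$. It depends linearly on $v$ and is a monomorphism if $v\neq0$. The map
$$h=\sum_i\iota_{x_i}\otimes\lambda_i:Y_K\to X_K$$
has image generated by $u$, hence contained in $U$. We show that $h$ is a monomorphism.

Suppose $h$ kills $w=\sum_jy_j\otimes\mu_j$, where the $y_j$ are linearly independent and $\mu_1\ne0$. Since $k\prec K$, there is a $k$-algebra map $s:k[\lambda_i,\mu_j]\to k$ with $s(\lambda_1\mu_1)\ne0$. Applying $1\otimes s$ to $h(w)=0$ gives
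$$\iota_v\Big(\sum_j s(\mu_j)y_j\Big)=0,\qquad\text{where } v=\sum_i s(\lambda_i)x_i\ne0.$$
This contradicts the injectivity of $\iota_v$.

(b) Suppose $X_K$ is not uniform. By (a) and the uniformity of $X$, there are a nonzero cyclic $Y\subseteq X$ and a monomorphism $h:(Y\oplus Y)_K\to X_K$. Choose a finite-dimensional $k$-subspace $V\subseteq K$ with $1\in V$ and $h(Y\oplus Y)\subseteq X\otimes V$.

Let $V^n$ be the span of the products of $n$ elements of $V$. Then $h$ embeds $(Y\oplus Y)\otimes V^n$ in $X\otimes V^{n+1}$. Comparing Goldie dimensions gives $2\dim V^n\le\dim V^{n+1}$ for all $n$. But $K$ is commutative, so $\dim V^n$ grows at most polynomially. ∎

## 4. Lifting injective functors

Call an indecomposable injective $E$ *critical* if some nonzero subobject of $E$ is killed by every non-invertible endomorphism of $E$.

**Proposition 4.1.** *Let $R_0$ be a countable form of $R$, and let $E\ne0$ be injective in $\mathcal G(R_0)$. There is a nonzero injective $E^\sharp$ in $\mathcal G(R)$ with the following properties.*

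1. *For $F\in\mathcal C(R_0)$, if $\operatorname{Hom}(F,E)=0$ then $\operatorname{Hom}(\Phi F,E^\sharp)=0$. The converse holds if $E$ is indecomposable.*
2. *If $E$ is superdecomposable, so is $E^\sharp$.*
3. *If $E$ is indecomposable and not critical, so is $E^\sharp$.*

*Proof.* **The adjoint pair.** Let $\mathcal A$ be the category of finitely presented left $R_0$-modules. Let $\mathcal B$ have the same objects, with morphism groups $\mathcal A(M,M')\otimes_{Z_0}Z$. Since $Z$ is flat, scalar extension $j:M\mapsto M\otimes_{Z_0}Z$ is a fully faithful functor from $\mathcal B$ to finitely presented $R$-modules.

Restriction along $j$ is an exact functor $\Psi:\mathcal G(R)\to(\mathcal B,\mathrm{Ab})$. As in [Pa, Theorem 3.1], it has the right adjoint
$$(\Theta J)(M)=\operatorname{Hom}\big(\operatorname{Hom}_R(M,j-),J\big).$$
Since $\Psi$ is exact, $\Theta$ preserves injectives. Since $j$ is fully faithful, Yoneda's lemma shows that the counit $\Psi\Theta\to\mathrm{id}$ is invertible. So $\Theta$ is fully faithful.

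Solution sets of pp formulas commute with flat scalar extension. Hence $\Psi\Phi F\cong F\otimes_{Z_0}Z$, and
$$\operatorname{Hom}(\Phi F,\Theta J)\cong\operatorname{Hom}(F\otimes_{Z_0}Z,J).\tag{$*$}$$

**The construction.** The ring $Z_0$ acts naturally on every functor in $\mathcal G(R_0)$. Let $P$ be maximal among the annihilators of nonzero elements of the groups $E(M)$. Then $P$ is prime. Put
$$k=\operatorname{Frac}(Z_0/P),\qquad K=\operatorname{Frac}(Z/PZ).$$
Let $X\subseteq E$ be the subfunctor of elements killed by $P$. It is nonzero and stable under $\operatorname{End}E$.

By maximality of $P$, the values of $X$ are torsion-free over $Z_0/P$. So $X\to X\otimes_{Z_0}k$ is an essential monomorphism, and $X\otimes_{Z_0}k$ embeds in $E$ over $X$. The image is killed by $P$, so it equals $X$. Thus $X$ takes values in $k$-vector spaces. Lemma 3.3 applies to it as a functor on $\mathcal A\otimes_{Z_0}k$.

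Regard $X_K=X\otimes_kK$ as a functor on $\mathcal B$. Let $J$ be its injective hull, and define
$$E^\sharp=\Theta J.$$
Then $\operatorname{End}E^\sharp\cong\operatorname{End}J$.

Elements of $Z\setminus PZ$ act injectively on $X_K$, hence on $J$. The $K$-span of a subfunctor $U\subseteq X_K$ is an essential extension of $U$, and an endomorphism of $J$ that kills $U$ kills this span. Similarly, a subfunctor of $X$ is essential in its $k$-span. We may therefore work with linear subfunctors below.

**Proof of 1.** Let $f:F\otimes Z\to J$ be nonzero. Then $U=\operatorname{im}f\cap X_K\ne0$. Restrict all functors to $\mathcal A$. There $X_K$ is a direct sum of copies of $X$, so $U$ has a nonzero map to $E$. This map extends to $\operatorname{im}f$, giving a nonzero map $F\otimes Z\to E$. As $F\otimes Z$ is a quotient of a direct sum of copies of $F$, we get $\operatorname{Hom}(F,E)\ne0$.

Conversely, let $E$ be indecomposable and let $g:F\to E$ be nonzero. Then $X$ is essential in $E$, so $g$ is nonzero on $F'=g^{-1}(X)$. It induces a nonzero map $F'\otimes Z\to X_K$. By flatness $F'\otimes Z\subseteq F\otimes Z$, so this map extends to $F\otimes Z\to J$. Both assertions now follow from $(*)$.

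**Proof of 2.** Every nonzero $Y\subseteq X$ contains a direct sum of two nonzero subfunctors, and hence so does $Y_K$. By Lemma 3.3(a), $X_K$ has no uniform subfunctor. Thus $J$ is superdecomposable. So is $E^\sharp$, which has the same endomorphism ring.

**Proof of 3.** By Lemma 3.3(b), $J$ is indecomposable, and hence so is $E^\sharp$.

Let $0\ne U\subseteq J$. By Lemma 3.3(a), there are $0\ne Y\subseteq X$ and a monomorphism $h$ from $Y_K$ into the $K$-span of $U\cap X_K$. Choose a non-invertible $\theta\in\operatorname{End}E$ with $\theta Y\ne0$. Its kernel is nonzero and so meets $Y$. Also $\theta Y\subseteq X$. Therefore
$$g=\theta|_Y\otimes K:Y_K\to X_K$$
is neither zero nor a monomorphism. Choose $\theta'\in\operatorname{End}J$ with $\theta'h=g$. Then $\theta'$ is not invertible and does not kill $U$. So $J$ is not critical.

Finally, the inclusion of a nonzero $W\subseteq\Theta J$ is adjoint to a nonzero map $\Psi W\to J$. Choose a non-invertible $\theta'$ that does not kill its image. Then $\Theta\theta'$ is not invertible and does not kill $W$. ∎

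## 5. Width

**Proof of Theorem A.** One direction is (F4). For the other, let $\mathcal S$ be the Serre subcategory of $\mathcal D$. Let $\mathcal L$ be the subobject lattice of the forgetful functor in $\mathcal C(R)/\mathcal S$. By hypothesis there is a lattice homomorphism $\pi$ from $\mathcal L$ onto a wide lattice.

For formulas with $\pi\psi<\pi\varphi$, take as witnesses two formulas whose images are incomparable and lie in $[\pi\psi,\pi\varphi]$. Lemma 3.2 gives a countable form $R_0$ closed under these witnesses. We may also require that $\mathcal S$ be generated by objects $\Phi S_1,\Phi S_2,\dots$ with $S_i\in\mathcal C(R_0)$.

The formulas over $R_0$ form a sublattice $\mathcal L_0\subseteq\mathcal L$. It is the subobject lattice of the forgetful functor in $\mathcal C(R_0)/\Phi^{-1}\mathcal S$, and its quotient $\pi(\mathcal L_0)$ is wide.

By (F4), there is a superdecomposable injective $E\in\mathcal G(R_0)$ with $\operatorname{Hom}(S_i,E)=0$ for all $i$. By Proposition 4.1, $E^\sharp$ is superdecomposable and $\operatorname{Hom}(\Phi S_i,E^\sharp)=0$ for all $i$. So the corresponding pure-injective module lies in $\mathcal D$. ∎

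**Corollary 5.1.** *Let $K$ be any algebraically closed field.*

*(a) A tubular $K$-algebra has a superdecomposable pure-injective module of every positive irrational slope $r$.*

*(b) If $\operatorname{char}K\ne2$, a strongly simply connected $K$-algebra of non-polynomial growth has a superdecomposable pure-injective module.*

*Proof.* The relevant widths are undefined by [HP] and [KP]. It remains to check that the modules of slope $r$ form a countably axiomatized subcategory.

In the notation of [HP, §2], they are defined by $\operatorname{Hom}(-,\mathcal P_r)=0=\operatorname{Hom}(\mathcal Q_r,-)$. Choose one tube $\mathcal U_q$ of each positive rational slope $q$. A module in $\mathcal P_r$ lies in $\mathcal P_q$ for some rational $0<q<r$. By the separation property, its injective envelope factors through $\operatorname{add}\mathcal U_q$. So it embeds in a module of $\operatorname{add}\mathcal U_q$. Dually, a module in $\mathcal Q_r$ is a quotient of a module in $\operatorname{add}\mathcal U_q$ for some $q>r$.

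It therefore suffices to impose the vanishing conditions for the countably many modules in the chosen tubes. Each condition is the closure of one pp-pair. ∎

## 6. Cantor–Bendixson rank

We show that every point with a Cantor–Bendixson rank is critical, whereas a failure of Theorem B would produce such a point that is not critical.

**Lemma 6.1.** *A point $E$ that is isolated in a closed set $\mathcal V(\mathcal T)$ is critical.*

*Proof.* Let $(G)\cap\mathcal V(\mathcal T)=\{E\}$. In $\mathcal G(R)/\vec{\mathcal T}$, the object $G$ is nonzero and finitely generated, so it has a simple quotient. The injective hull of this quotient lies in $(G)\cap\mathcal V(\mathcal T)$, so it is $E$.

A non-invertible endomorphism of $E$ kills its simple socle. So the resulting nonzero map $g:G\to E$ satisfies $\theta g=0$ for every non-invertible $\theta$. By (F2), the same holds in $\mathcal G(R)$. The image of $g$ there is the required subobject. ∎

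**Lemma 6.2.** *Let $\mathcal E$ be a nonzero Serre subcategory of the finitely presented objects of a locally coherent Grothendieck category. Suppose that in $\mathcal E$:*

*(i) every object has only countably many subobjects;*

*(ii) there are no simple objects;*

*(iii) any two nonzero objects have isomorphic nonzero subquotients.*

*Then there is an indecomposable injective $E$ that is not critical and satisfies $\operatorname{Hom}(\mathcal E,E)\ne0$.*

*Proof.* An *$n$-system* $(H,d)$ consists of an object $H\in\mathcal E$, commuting endomorphisms $\theta_1,\dots,\theta_n$ of square zero, and a nonzero subobject $d\subseteq H$ in $\mathcal E$ killed by all $\theta_i$.

A *reduction* of $(H,d)$ is an $n$-system $(H',d')$ in which $H'$ is the quotient of $H$ by a subobject stable under the $\theta_i$, and $d'$ lies in the image of $d$. Reductions can be composed.

**Claim.** *For every nonzero $a\subseteq H$ in $\mathcal E$, there is a reduction in which $d'$ also lies in the image of $a$.*

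We use induction on the number of square-free monomials $\mu\ne1$ in the $\theta_i$ with $\mu a\ne0$.

Suppose there are none. Then all $\theta_i$ kill $a+d$. If $a\cap d\ne0$, take $H'=H$ and $d'=a\cap d$. Otherwise (iii) gives $a_1\subseteq a$ and $d_1\subseteq d$ with epimorphisms onto the same nonzero object $C$. Factor out the kernel of $a_1\oplus d_1\to C$, which is killed by all $\theta_i$. In the quotient, $a_1$ and $d_1$ have the same image, isomorphic to $C$. Take this image as $d'$.

Now suppose there is such a monomial, and choose $\mu$ of maximal degree. Then all $\theta_i$ kill $\mu a$. There is a nonzero $a'\subseteq a$ with $d\not\subseteq\mu a'$. Indeed, if $d\not\subseteq\mu a$, take $a'=a$. Otherwise use (ii) to choose $0\ne d_1\subsetneq d$, and take $a'=a\cap\mu^{-1}d_1$.

Factor out the stable subobject $\mu a'$. The image of $d$ is nonzero. So is the image of $a'$, since $a'\subseteq\mu a'$ would give $a'\subseteq\mu^2a'=0$. Fewer monomials are nonzero on the image of $a'$ than on $a$. Induction proves the Claim.

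**The construction.** We build $n$-systems $(H_n,d_n)$ and maps $H_n\to H_{n+1}$ commuting with $\theta_1,\dots,\theta_n$. Start with any $H_0=d_0\ne0$ in $\mathcal E$. By (i), we can arrange that every pair $(a,b)$ of $\mathcal E$-subobjects of every $H_m$ is treated at some step $n\ge m$.

At that step, apply the Claim first to the image of $a$ and then to the image of $b$, skipping an image that is zero. Call the resulting reduction $(H',d')$. Put
$$H_{n+1}=H'\oplus H',\qquad \theta_{n+1}(u,v)=(0,u),\qquad d_{n+1}=0\oplus d'.$$
Let $\theta_1,\dots,\theta_n$ act diagonally, and map $H_n$ onto the first summand.

Let $H_\infty=\varinjlim H_n$. Each $\theta_i$ induces a square-zero endomorphism of $H_\infty$. For $m>n$, the image $\bar d_n$ of $d_n$ in $H_m$ satisfies
$$0\ne d_m\subseteq\theta_m\cdots\theta_{n+1}\bar d_n.$$
Since $d_n$ is finitely presented, its image in $H_\infty$ is therefore nonzero.

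Take two nonzero subobjects of $H_\infty$. They contain the nonzero images of $\mathcal E$-subobjects $a,b$ of some $H_m$. Suppose $(a,b)$ was treated at step $n$. Then both contain the image $D$ of the subobject $d'$ from that step. Moreover, $\theta_{n+1}D$ is the image of $d_{n+1}$, so it is nonzero.

Thus $H_\infty$ is uniform, and no nonzero subobject of it is killed by all $\theta_i$. Let $E$ be its injective hull. Each $\theta_i$ extends to a non-invertible endomorphism of $E$, and every nonzero subobject of $E$ meets $H_\infty$. So $E$ is not critical. Finally, the map $H_0\to E$ is nonzero. ∎

**Proof of Theorem B.** Write $\mathcal X=\mathcal V(\mathcal S)$ with $\mathcal S$ countably generated. By (F2) and (F3), it suffices to prove
$$\mathcal X^{(\alpha)}=\mathcal V(\mathcal S^\alpha)\quad\text{for every ordinal }\alpha.$$
The initial and limit steps are immediate. Assume the equality for $\alpha$, and put $\mathcal T=\mathcal S^\alpha$.

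A point of $\mathcal V(\mathcal T)\setminus\mathcal V(\mathcal S^{\alpha+1})$ receives a nonzero map from a simple object $F$ of $\mathcal C(R)/\mathcal T$. It is then the injective hull of $F$ in the localization, so $(F)$ isolates it.

Conversely, suppose $(G)\cap\mathcal V(\mathcal T)$ is a single point. If $G$ has a simple subquotient modulo $\mathcal T$, then that point lies outside $\mathcal V(\mathcal S^{\alpha+1})$, as required. Assume for a contradiction that, in $\mathcal C(R)/\mathcal T$,

(a) $G$ has no simple subquotient.

All nonzero subquotients of $G$ define the same one-point open subset of $\mathcal V(\mathcal T)$. By (F2), they generate the same Serre subcategory of $\mathcal C(R)/\mathcal T$. An object of the Serre subcategory generated by an object $H$ has a finite filtration whose factors are subquotients of $H$. Hence

(b) any two nonzero subquotients of $G$ have isomorphic nonzero subquotients.

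Each instance of (a) or (b) has finitely many pp formulas as witnesses. For (a), take a strictly intermediate formula. For (b), take formulas defining the two subquotients and the graph of an isomorphism between them. Being a witness is expressed by implications and non-implications modulo $\mathcal T$.

By Lemma 3.2, there is a countable form $R_0$ such that $G=\Phi G_0$ and the nonzero object $G_0$ satisfies (a) and (b) in $\mathcal C(R_0)/\Phi^{-1}\mathcal T$. We may also assume that $\mathcal S$ is generated by objects $\Phi S_i$. Then $S_i\in\Phi^{-1}\mathcal T$.

The Serre subcategory generated by $G_0$ in this quotient satisfies the hypotheses of Lemma 6.2. We obtain an indecomposable injective $E$ of $\mathcal G(R_0)$ with
$$\operatorname{Hom}(\Phi^{-1}\mathcal T,E)=0,\qquad\operatorname{Hom}(G_0,E)\ne0,$$
which is not critical in the localization. It is not critical in $\mathcal G(R_0)$ either, because its nonzero subobjects remain nonzero after localization and its endomorphism ring is unchanged.

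By Proposition 4.1, $E^\sharp$ is a point of $(G)\cap\mathcal X$ that is not critical. But $(G)\cap\mathcal X^{(\alpha+1)}=\emptyset$. So $E^\sharp$ is isolated in $\mathcal X^{(\beta)}$ for some $\beta\le\alpha$. This contradicts Lemma 6.1. ∎

## 7. A Ziegler spectrum that is not sober

Fix an uncountable field $K$. We use two more standard facts.

**(F5)** [Zi, 3.6, 4.9] Let $N$ be an indecomposable pure-injective and $0\ne a\in N$. The sets $(\varphi/\psi)$ with $a\in\varphi(N)\setminus\psi(N)$ form a neighbourhood basis at $N$. If an element of a module $M$ has the same pp-type as $a$, then $N$ is a summand of the pure-injective hull of $M$. In that case every pp-pair closed on $M$ is closed on $N$.

**(F6)** [Pr1, §5.5] A ring epimorphism $A\to B$ identifies $\mathrm{Zg}_B$ with a closed subspace of $\mathrm{Zg}_A$. The Ziegler spectrum is also Morita invariant.

### 7.1. An ordered set with a group action

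The classical construction of an Aronszajn tree [Ku, II.5.9] gives injections $e_\alpha:\alpha\to\omega$, for $\alpha<\omega_1$, such that $e_\beta|_\alpha$ and $e_\alpha$ differ in only finitely many places whenever $\alpha<\beta$.

Let $T_\alpha$ be the set of functions $\alpha\to\mathbb Z$ that differ from $e_\alpha$ in finitely many places. Put $T=\bigcup_{\alpha<\omega_1}T_\alpha$. This set has cardinality $\aleph_1$ and is closed under restriction. Each of its elements extends to every higher level.

Order $T$ linearly: $s<t$ if $t$ properly extends $s$, or if $s$ is smaller at the first place where they differ. The least element is the empty function $o$.

Let $\Gamma$ be the group of finitely supported functions $\omega_1\to\mathbb Z$, ordered lexicographically. It acts on $T$ by order automorphisms, with $t+\gamma:=t+\gamma|_{\operatorname{dom}t}$. The action is transitive on each $T_\alpha$, and $\gamma\ge0$ implies $t+\gamma\ge t$.

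**Lemma 7.1.**

*(a) Given $s<t$ and $s'<t'$, there are $u<u'$ in $[s,t]$ and $\gamma\in\Gamma$ such that $u+\gamma$ and $u'+\gamma$ lie in $[s',t']$.*

*(b) For every initial segment $c\subseteq T$, there are $s<t$ such that, for all $\gamma\in\Gamma$, we have $s+\gamma\in c$ if and only if $t+\gamma\in c$.*

*Proof.* The *cone* of $u$ is the set of all extensions of $u$ in $T$, including $u$. It is convex.

(a) The interval $[s,t]$ contains the cone of a one-step extension $s^\frown n$. If $t$ extends $s$, take $n<t(\operatorname{dom}s)$; otherwise take any $n$. Likewise $[s',t']$ contains a cone. After extending their roots, we may assume that the two cones have roots at the same level. Some $\gamma$ then carries one onto the other.

(b) Say that $u$ is *split* if its cone meets both $c$ and $T\setminus c$. Cones at the same level are disjoint and convex, so each level has at most one split element. Restrictions of split elements are split.

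If every level had a split element, their union would be a function $\omega_1\to\mathbb Z$ that is finite-to-one on every countable ordinal. This is impossible. So some $T_\alpha$ has no split element. Take $s\in T_\alpha$ and $t=s^\frown0$. For every $\gamma$, both $s+\gamma$ and $t+\gamma$ lie in the cone of $s+\gamma\in T_\alpha$. ∎

### 7.2. Valued vector spaces

Let $L$ be the fraction field of the group algebra $K[\Gamma]$. Taking the least element of the support defines a surjective valuation $v:L^\times\to\Gamma$, trivial on $K$. Note that $|L|=|K|$.

For a nonempty initial segment $c\subseteq T$, let $W_c$ be the $L$-vector space $L$, equipped with the $K$-subspaces
$$B_t=\{0\}\cup\{w\ne0:t-v(w)\in c\}\quad(t\in T),\qquad B_\infty=0.$$
These decrease as $t$ increases. With the convention $\infty+\gamma=\infty$, they satisfy
$$B_o=W_c,\qquad \ell B_t=B_{t+v(\ell)}\quad(\ell\in L^\times),\qquad 1\in B_t\iff t\in c.$$

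**Lemma 7.2.** *In the language of $L$-vector spaces with predicates $B_t$, every pp formula in one variable $w$ is equivalent in all $W_c$ to one formula $w\in B_t$, where $t\in T\cup\{\infty\}$ does not depend on $c$.*

*Proof.* We eliminate quantifiers in the usual way, writing equations with $B_\infty$. After dividing by nonzero coefficients, the conditions involving a quantified variable $z$ have the form $z-\tau_i\in B_{t_i}$, where the terms $\tau_i$ do not involve $z$. Let $t_1$ be the largest index. Then such a $z$ exists if and only if $\tau_1-\tau_i\in B_{t_i}$ for all $i$. After eliminating all quantifiers, we are left with a finite intersection of members of the chain $(B_t)$. ∎

### 7.3. Encoding over a finitely generated algebra

Choose an injection $L\sqcup T\to K$. For $\lambda\in K$, define a $K$-subspace $\rho_\lambda\subseteq W_c^2$ as follows:

- if $\lambda$ labels $\ell\in L$, it is the graph of multiplication by $\ell$;
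- if $\lambda$ labels $t\in T$, it is $B_t\times0$;
- otherwise it is zero.

Let $A$ be the path algebra of the quiver with vertices $1,0$, a loop $x$ at $1$, and two arrows $y_1,y_2:1\to0$. An $A$-module consists of spaces $V,W$ with maps $x:V\to V$ and $y=(y_1,y_2):V\to W^2$. Define a module $M_c$ by
$$W=W_c,\qquad V=\Big(\bigoplus_{\lambda\in K}\rho_\lambda\Big)\oplus\big(K[x,x^{-1}]\otimes_KW_c^2\big).$$
On $\rho_\lambda$, the map $x$ is multiplication by $\lambda$ and $y$ is the inclusion. On the last summand, $x$ acts by multiplication and $y$ takes the constant coefficient.

We have $\rho_\lambda=y(\ker(x-\lambda))$. So multiplication by each $\ell\in L$ on $W$ is pp-definable over $A$, by a formula independent of $c$. The same holds for each $B_t$. Let $\beta_t$ be a formula defining $B_t$.

**Lemma 7.3.** *Every pp formula over $A$ in one variable ranging over $W$ is equivalent in all $M_c$ to one formula $\beta_t$, where $t\in T\cup\{\infty\}$ does not depend on $c$.*

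*Proof.* Split the bound variables and the equations according to the two vertices. Let $m_1,\dots,m_n$ be the variables in $V$.

The equations in $V$ form a homogeneous system over $K[x]$ in the $m_j$ alone. By Smith normal form and a change of variables, we may assume they are $f_j(x)m_j=0$, where $f_j$ may be zero. The equations in $W$ involve $m_j$ only through the tuple
$$\big(y(x^im_j)\big)_{0\le i\le d}$$
for some fixed $d$.

If $f_j=0$, this tuple takes every value $(u_i)\in(W^2)^{d+1}$: use $m_j=\sum_ix^{-i}\otimes u_i$.

If $f_j\ne0$, then $\ker f_j(x)$ is the direct sum of the $\rho_\lambda$ over the finitely many roots $\lambda\in K$ of $f_j$. The possible tuples are then exactly $\big(\sum_\lambda\lambda^iu_\lambda\big)_i$ with $u_\lambda\in\rho_\lambda$.

Substituting these descriptions gives a pp formula in the language of Lemma 7.2, independent of $c$. That lemma finishes the proof. ∎

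### 7.4. Proof of Theorem C

Let $\mathcal X\subseteq\mathrm{Zg}_A$ be the closed set of the definable subcategory generated by all the $M_c$. An implication between pp formulas holds on $\mathcal X$ if and only if it holds in all $M_c$. For $s<t$ in $T\cup\{\infty\}$, put
$$O(s,t)=\mathcal X\cap(\beta_s/\beta_t),\qquad O=O(o,\infty).$$
Thus $O$ consists of the points of $\mathcal X$ with $W\ne0$. These sets have three properties.

- Each $O(s,t)$ is nonempty, because $\beta_s/\beta_t$ is open on $M_c$ for $c=\{u:u\le s\}$.
- We have $O(s+\gamma,t+\gamma)=O(s,t)$. Indeed, an element of $L$ of value $\gamma$ gives a pp-definable isomorphism between the two pairs.
- The sets $O(s,t)$ form a basis of $O$, by (F5) and Lemma 7.3.

Every $O(s,\infty)$ contains $O(s,s^\frown0)$. So Lemma 7.1(a) shows that any two basic open sets contain a common $O(u,u')$. Hence $O$ is irreducible, and so is its closure $\overline O$.

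A generic point of $\overline O$ would lie in every $O(s,t)$. Let $N\in O$, and choose a nonzero element $a$ of its $W$-component. Put
$$c=\{t\in T:a\in\beta_t(N)\},$$
which is a nonempty initial segment. By Lemma 7.3, $a$ has the same pp-type as $1\in W_c\subseteq M_c$. By Lemma 7.1(b), there are $s<t$ with $B_s=B_t$ in $W_c$. Then (F5) gives $N\notin O(s,t)$. Therefore $\overline O$ has no generic point, and $\mathrm{Zg}_A$ is not sober.

It remains to pass to $\Lambda$. Let $a_1,\dots,a_n$ generate $A$. Then $M_n(A)$ is generated as a $K$-algebra by two matrices. The first is diagonal with distinct entries from $K$. The second has diagonal $a_1,\dots,a_n$, entries $1$ immediately above and below the diagonal, and zeros elsewhere. So there is a surjection $K\langle p,q\rangle\to M_n(A)$.

Inverting one arrow of the 3-Kronecker quiver gives a ring epimorphism $\Lambda\to M_2(K\langle p,q\rangle)$. Composing gives a ring epimorphism $\Lambda\to M_{2n}(A)$. By (F6), $\mathrm{Zg}_A$ is homeomorphic to a closed subspace of $\mathrm{Zg}_\Lambda$. Hence $\mathrm{Zg}_\Lambda$ is not sober. ∎

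Together with Herzog's theorem (S), this shows that the Ziegler spectrum of the 3-Kronecker algebra is sober if and only if the ground field is countable.
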